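\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}_{\mathrm{c}}}
\newcommand{\TCD}{\mathrm{TCD}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\sn}{\mathfrak{s}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\supp}{spt}
\DeclareMathOperator{\trace}{trace}

\title{Cyclical monotonicity and the timelike curvature-dimension condition on Finsler spacetimes}
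\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Braun and Ohta that, on a globally hyperbolic weighted Finsler spacetime, $\Ric_N\ge K$ in timelike directions is equivalent to the timelike curvature-dimension condition $\TCD_q(K,N)$. All $q\in(0,1)$, $K\in\R$, and $N\in(-\infty,0]\cup[n,+\infty]$ are covered. The required regularity of optimal transports comes from one inequality, obtained by rerouting finitely many geodesics near an intermediate time. We need neither the cut locus, nor any regularity of Kantorovich potentials, nor the solution of the Monge problem.
\end{abstract}

\section{Introduction}

McCann \cite{Mc} and Mondino--Suhr \cite{MS} showed that timelike lower Ricci curvature bounds on a spacetime can be read off from the behavior of entropy along optimal transports. Their results underlie the synthetic timelike curvature-dimension conditions of Cavalletti--Mondino \cite{CM} and Braun \cite{Br}. For weighted Finsler spacetimes, Braun and Ohta \cite[Theorems 5.9, 6.1]{BO} proved that $\Ric_N\ge K$ is equivalent to the sharp condition $\TCD_q(K,N)$. Their result includes the range $N\le0$, which was studied in positive signature in \cite{Oneg,Oneedle}.

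The proofs in \cite{Mc,BO} follow the scheme of Cordero-Erausquin--McCann--Schmuckenschl\"ager \cite{CMS}. One shows that the time separation is semi-convex and fails to be semi-concave on the cut locus. One then applies Alexandrov's theorem to a Kantorovich potential and solves the Monge problem. The absolute continuity of the interpolants and a Monge--Amp\`ere equation each need a further argument, and only then does curvature enter. For the converse implication, one constructs a potential with prescribed derivatives and has to know that it induces an optimal transport.

Here we prove the same equivalence (Theorems~\ref{th:direct}, \ref{th:converse}) without these steps. Take finitely many transport geodesics which are close to each other at a time $t\in(0,1)$, and reconnect them cyclically. The total action cannot decrease, and Taylor's formula turns this into an inequality for their momenta (Lemma~\ref{lm:reroute}). Cycles of length two show that the velocity at time $t$ is a Lipschitz function of the position. Long cycles show that its derivative is symmetric with respect to a \emph{positive definite} inner product, so the Riemannian Jacobian estimate applies as it stands. The area formula, used only as an inequality, then gives the absolute continuity of the interpolant and the bound for its density at once. For the converse, we test the Brunn--Minkowski inequality on two small ellipsoids. One expansion handles every $N$, including $N=0$.

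Several ingredients are known. The argument with two geodesics is Mather's shortening lemma \cite{Ma}, which was brought to optimal transport by Bernard--Buffoni \cite{BB} and to spacetimes by McCann \cite[Theorem A.1]{Mc}. Its use for absolute continuity, and for changing variables from an intermediate time, is explained in \cite[Chapters 8, 11]{Vi}. On spacetimes, Metsch \cite{Me} and Ketterer--Metsch--Ohanyan--Zanardini \cite{KMOZ} also work at intermediate times, by means of Kantorovich potentials. McCann--Pass--Warren \cite{MPW} derived a Jacobian equation from the rectifiability of monotone sets. The Jacobian estimate is the classical one of \cite{St} and \cite[Chapter 14]{Vi}, extended to $N\le 0$ in \cite{Oneg,Oneedle}. That the Brunn--Minkowski inequality detects Ricci bounds is due to Magnabosco--Portinale--Rossi \cite{MPR} for Riemannian manifolds and to Farooqui \cite{Fa} for Lorentzian ones. Our main observation is that the shortening argument, run with cycles of arbitrary length, supplies everything the Jacobian estimate needs. No result of \cite{BO} or \cite{Mc} is used in the proofs.

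Section~\ref{sc:pre} lists the background we take for granted. Section~\ref{sc:mono} contains the rerouting argument, and Section~\ref{sc:geod} two routine lemmas on $q$-geodesics. The two implications are proved in Sections~\ref{sc:direct} and~\ref{sc:converse}.

\section{Finsler spacetimes}\label{sc:pre}

\subsection{Preliminaries}

Let $M$ be a connected smooth manifold of dimension $n\ge2$. Let $L\colon TM\to\R$ be positively $2$-homogeneous and smooth off the zero section, with fiberwise Hessian $g_v=(L_{v^\alpha v^\beta}(v))$ of signature $(-,+,\dots,+)$. Subscripts $x^\alpha$ and $v^\alpha$ denote partial derivatives in a chart, and repeated Greek indices are summed. We fix a time orientation and write $\Omega\subset\{L<0\}$ for the open set of future-directed timelike vectors. Its fibers are convex cones \cite{Mcone}. Put $F:=\sqrt{-2L}$ on $\overline\Omega$. Causal and timelike curves are piecewise $C^1$ and future-directed.

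\emph{Geodesics} are the solutions of the Euler--Lagrange equation of $L$, and $L$ is constant along them. The equation reads $\ddot\gamma+2G(\dot\gamma)=0$, where
\begin{equation}\label{eq:spray}
2L_{v^\alpha v^\lambda}G^\lambda=L_{v^\alpha x^\lambda}v^\lambda-L_{x^\alpha}.
\end{equation}
Contracting with $v^\alpha$ gives $2L_{v^\lambda}G^\lambda=L_{x^\lambda}v^\lambda$. Differentiating this in $v^\beta$ and comparing with \eqref{eq:spray}, we obtain the familiar identity
\begin{equation}\label{eq:horizontal}
L_{x^\beta}=L_{v^\lambda}G^\lambda_{v^\beta}.
\end{equation}
The covariant derivative along a timelike geodesic $\gamma$ is $(Y')^\alpha:=\dot Y^\alpha+G^\alpha_{v^\beta}(\dot\gamma)Y^\beta$, and it is compatible with $g_{\dot\gamma}$. The variation fields of geodesic variations are the \emph{Jacobi fields}, i.e.\ the solutions of $Y''+R_{\dot\gamma}(Y)=0$. The curvature endomorphism $R_v$ is $g_v$-symmetric and annihilates $v$, and $\Ric(v):=\trace R_v$. See \cite{Mray,LMO} for these facts.

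The \emph{time separation} $l(x,y)$ is the supremum of the length $\int F(\dot\sigma)$ over causal curves $\sigma$ from $x$ to $y$. Constant curves are allowed, and $\sup\emptyset:=-\infty$. A curve attaining the supremum is \emph{maximizing}. By concatenation, $l$ obeys the reverse triangle inequality. Throughout, $(M,L)$ is \emph{globally hyperbolic}: it is strongly causal and the causal diamonds $J^+(x)\cap J^-(y)$ are compact. We use three standard consequences.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The function $l$ is upper semi-continuous, and it is finite and continuous on $\{l\ge0\}$. Each pair in $\{l>0\}$ is joined by a maximizing timelike geodesic \cite[Propositions 6.8, 6.9]{Mray}.
\item\label{C2} For compact $A_0,A_1\subset M$, the set $J^+(A_0)\cap J^-(A_1)$ is relatively compact, because finitely many diamonds cover it.
\item\label{C3} Each point has an open neighborhood $W$ such that every timelike geodesic segment in $W$ is, up to parametrization, the only maximizing curve in $M$ between its endpoints. This is the maximization property in convex neighborhoods \cite[Theorem 6]{Mspray} combined with strong causality.
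\end{enumerate}

We fix a measure $\meas$ on $M$ with smooth positive density, and an exponent $q\in(0,1)$, with $(-\infty)^q:=-\infty$. Lipschitz conditions refer to auxiliary Riemannian metrics and occur only on compact sets.

\subsection{The $q$-Lagrangian}

As in \cite{Mc,BO}, we consider $\LL:=-F^q/q$ on $\Omega$ and the action $\Act(\sigma):=\int\LL(\dot\sigma)$ of timelike curves. Let $p(v):=(\LL_{v^\alpha}(v))$ be the momentum and $h_v:=(\LL_{v^\alpha v^\beta}(v))$ the fiberwise Hessian.

\begin{lemma}[Properties of $\LL$]\label{lm:Lag}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Each $h_v$ is positive definite, and $p$ is a diffeomorphism from $\Omega$ onto an open subset of $T^*M$.
\item Along each timelike geodesic $\gamma$ there is a parallel $h_{\dot\gamma}$-orthonormal frame in which the matrix $R(s)$ of $R_{\dot\gamma(s)}$ is symmetric with $R_{11}(s)=0$. We call such a frame \emph{adapted}.
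\item Timelike geodesics solve the Euler--Lagrange equation of $\LL$. Every timelike curve $\sigma\colon[0,1]\to M$ satisfies $\Act(\sigma)\ge-l(\sigma(0),\sigma(1))^q/q$, with equality for maximizing geodesics.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Differentiation gives
\[
h_v(a,b)=F(v)^{q-2}g_v(a,b)+(2-q)F(v)^{q-4}g_v(v,a)\,g_v(v,b).
\]
In a $g_v$-orthonormal basis beginning with $v/F(v)$, this form has the matrix $F(v)^{q-2}\operatorname{diag}(1-q,1,\dots,1)$. Hence $p$ is a local diffeomorphism, and it is injective since the fibers of $\Omega$ are convex.

(ii) Extend such a basis to a parallel frame. The matrix of $R_{\dot\gamma}$ is then symmetric with vanishing first row and column. Normalizing the frame for $h_{\dot\gamma}$ multiplies the first vector by one constant and all the others by a second one, which leaves this matrix unchanged.

(iii) The first claim holds because $\LL$ is a function of $L$, which is constant along geodesics. The second is Jensen's inequality.
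\end{proof}

\section{Behavior of monotone families of geodesics}\label{sc:mono}

Let $\Geo$ be the set of maximizing timelike geodesics $\gamma\colon[0,1]\to M$, and put $\ev_t(\gamma):=\gamma(t)$. We identify $\gamma$ with $\dot\gamma(0)$. By \ref{C1}, $\Geo$ is then relatively closed in an open subset of $TM$, hence $\sigma$-compact. We call $\Gamma\subset\Geo$ \emph{monotone} if its pairs of endpoints form an $l^q$-cyclically monotone set, that is,
\begin{equation}\label{eq:mono}
\sum_{i=1}^k l\big(\gamma_i(0),\gamma_{i+1}(1)\big)^q\le\sum_{i=1}^k l\big(\gamma_i(0),\gamma_i(1)\big)^q
\end{equation}
for all $k$ and all $\gamma_1,\dots,\gamma_k\in\Gamma$. Here and below, $i$ is read modulo $k$.

In this section we fix a compact monotone set $\Gamma$ and a time $t\in(0,1)$, and we put $Z:=\ev_t(\Gamma)$.

\subsection{Rerouting}

\begin{lemma}[Rerouting inequality]\label{lm:reroute}
In any chart centered at a point of $M$, there are a closed ball $B$ about the origin and a constant $C$ with the following property. For every $k$, all $\gamma_1,\dots,\gamma_k\in\Gamma$ with $z_i:=\gamma_i(t)\in B$, and all $w_1,\dots,w_k\in B$, the momenta $p_i:=p(\dot\gamma_i(t))$ satisfy
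\begin{equation}\label{eq:reroute}
\sum_{i=1}^k p_i\cdot(w_{i-1}-w_i)\le C\sum_{i=1}^k\big(|w_{i-1}-z_i|^2+|w_i-z_i|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The velocities of the geodesics in $\Gamma$ form a compact subset of $\Omega$. Hence there is $0<\delta<\min\{t,1-t\}$ such that $\gamma([t-\delta,t+\delta])$ lies in a fixed compact part of the chart whenever $\gamma\in\Gamma$ and $z:=\gamma(t)$ is near the origin. For $z$ and $w$ in the ball $B$ of radius $\varrho$, define
\[
\gamma^w(s):=\gamma(s)+\Big(1-\frac{|s-t|}{\delta}\Big)(w-z)\qquad\text{if }|s-t|\le\delta,
\]
and $\gamma^w(s):=\gamma(s)$ otherwise. This changes positions by at most $2\varrho$ and velocities by at most $2\varrho/\delta$. If $\varrho$ is small, the new velocities therefore stay in a fixed compact subset of $\Omega$. The actions of $\gamma^w$ on $[0,t]$ and on $[t,1]$ are then smooth in $w\in B$, with second derivatives bounded independently of $\gamma$. By the Euler--Lagrange equation, their differentials at $w=z$ are $p(\dot\gamma(t))$ and $-p(\dot\gamma(t))$. Taylor's formula gives
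\begin{align*}
\Act(\gamma^w|_{[0,t]})&\le\Act(\gamma|_{[0,t]})+p(\dot\gamma(t))\cdot(w-z)+C|w-z|^2,\\
\Act(\gamma^w|_{[t,1]})&\le\Act(\gamma|_{[t,1]})-p(\dot\gamma(t))\cdot(w-z)+C|w-z|^2.
\end{align*}
Let $\sigma_i$ follow $\gamma_i^{w_i}$ on $[0,t]$ and $\gamma_{i+1}^{w_i}$ on $[t,1]$. This is a timelike curve from $\gamma_i(0)$ through $w_i$ to $\gamma_{i+1}(1)$. By \eqref{eq:mono} and Lemma~\ref{lm:Lag}(iii), we have $\sum_i\Act(\gamma_i)\le\sum_i\Act(\sigma_i)$. Inserting the two estimates yields \eqref{eq:reroute}.
\end{proof}

\subsection{Lipschitz continuity and symmetry}

\begin{proposition}[Short cycles give Lipschitz continuity]\label{pr:Lip}
The map $\ev_t\colon\Gamma\to Z$ is a bi-Lipschitz bijection.
\end{proposition}

\begin{proof}
Apply \eqref{eq:reroute} with $k=2$, $w_1=z_1$, and $w_2=z_1+\xi$, where $z_1,z_2\in\frac13B$ and $\xi\in\frac23B$. We get
\[
(p_1-p_2)\cdot\xi\le3C\big(|\xi|^2+|z_1-z_2|^2\big).
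\]
Maximize over $|\xi|=|z_1-z_2|$, or let $\xi\to0$ if $z_1=z_2$. In both cases $|p_1-p_2|\le6C|z_1-z_2|$. Thus $p(\dot\gamma(t))$ is a locally Lipschitz function of $\gamma(t)\in Z$. So is $\dot\gamma(0)$, by Lemma~\ref{lm:Lag}(i) and the smoothness of the geodesic flow. Since $\Gamma$ and $Z$ are compact and $\ev_t$ is the restriction of a smooth map, the claim follows.
\end{proof}

We may therefore define Lipschitz maps on $Z$ by
\begin{equation}\label{eq:VT}
V(\gamma(t)):=\dot\gamma(t),\qquad T_s(\gamma(t)):=\gamma(s)\qquad(\gamma\in\Gamma,\ s\in[0,1]).
\end{equation}
By the theorems of Lebesgue and Rademacher \cite{EG}, $\meas$-a.e.\ $z\in Z$ is a density point of $Z$ at which $V$ is differentiable relative to $Z$. We call such points \emph{regular}. In a chart centered at a density point,
\begin{equation}\label{eq:blowup}
\text{for each }a\in\R^n,\ Z\text{ contains points }\varepsilon a+o(\varepsilon)\text{ as }\varepsilon\downarrow0.
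\end{equation}
In particular, derivatives relative to $Z$ are unique there.

\begin{proposition}[Long cycles give symmetry]\label{pr:sym}
Let $\gamma\in\Gamma$ be such that $z=\gamma(t)$ is regular. Then every $T_s$ is differentiable at $z$. In an adapted frame along $\gamma$, the matrices $J(s)$ of $\d T_s(z)$ satisfy
\[
J''+RJ=0,\qquad J(t)=I,\qquad J'(t)^{\mathsf T}=J'(t),\qquad\det J>0\text{ on }(0,1).
\]
\end{proposition}

\begin{proof}
We work in a chart centered at $z$. The map $T_s$ is obtained from $V$ by applying the geodesic flow for time $s-t$ and projecting to $M$. By the chain rule, $Y(s):=\d T_s(z)a$ is the Jacobi field with $Y(t)=a$ and $Y'(t)=Sa$, where
\[
S^\lambda_\beta:=V^\lambda_{x^\beta}(z)+G^\lambda_{v^\beta}(V(z)).
\]
For $s\in(0,1)$, Proposition~\ref{pr:Lip} at the times $s$ and $t$ shows that $T_s$ is bi-Lipschitz. Thus $J(s)$ is invertible by \eqref{eq:blowup}, and its determinant is positive by continuity. It remains to prove that $S$ is $h_{V(z)}$-symmetric.

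Let $P$ be the derivative at $z$ of the $\R^n$-valued map $p\circ V$. Given $a_1,\dots,a_k\in\R^n$, apply \eqref{eq:reroute} with $w_i=z_i=\varepsilon a_i+o(\varepsilon)\in Z$. Subtracting $p(V(z))$ from every $p_i$ does not change the left-hand side. Dividing by $\varepsilon^2$ and letting $\varepsilon\downarrow0$, we obtain
\[
\sum_{i=1}^k Pa_i\cdot(a_{i-1}-a_i)\le C\sum_{i=1}^k|a_{i-1}-a_i|^2.
\]
Choose $a_i=a\cos(2\pi i/k)+b\sin(2\pi i/k)$ with $a,b\in\R^n$, and let $k\to\infty$. The right-hand side tends to $0$, because $C$ does not depend on $k$. The left-hand side tends to the integral of $-Px\cdot\d x$ over the ellipse, which is $\pi(Pb\cdot a-Pa\cdot b)$. As $a$ and $b$ can be exchanged, $P$ is symmetric.

Being a function of $L$, the Lagrangian $\LL$ also satisfies \eqref{eq:horizontal}. Differentiating that identity in $v^\alpha$, we find
\[
P_{\alpha\beta}=\LL_{v^\alpha x^\beta}+\LL_{v^\alpha v^\lambda}V^\lambda_{x^\beta}
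=\LL_{v^\alpha v^\lambda}S^\lambda_\beta+\LL_{v^\lambda}G^\lambda_{v^\alpha v^\beta}.
\]
The last term is symmetric in $\alpha$ and $\beta$, and hence so is $\LL_{v^\alpha v^\lambda}S^\lambda_\beta$.
\end{proof}

\section{Geodesics of probability measures}\label{sc:geod}

For Borel probability measures $\mu,\nu$ on $M$, let $\ell_q(\mu,\nu)$ be the supremum of $(\int l^q\,\d\pi)^{1/q}$ over their couplings $\pi$ concentrated on $\{l\ge0\}$. Maximizers are called \emph{$\ell_q$-optimal}. Gluing couplings \cite[Chapter 1]{Vi} and applying the reverse Minkowski inequality shows that $\ell_q$ obeys the reverse triangle inequality. A family $(\mu_t)_{t\in[0,1]}$ is a \emph{$q$-geodesic} if
\[
\ell_q(\mu_s,\mu_t)=(t-s)\,\ell_q(\mu_0,\mu_1)\in(0,+\infty)\qquad\text{whenever }s<t.
\]
We write $\Pc(M)$ for the set of compactly supported probability measures.

\begin{definition}[$q$-separation \cite{Mc}]
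A pair $\mu_0,\mu_1\in\Pc(M)$ is \emph{$q$-separated} if there are a coupling $\pi$ and lower semi-continuous functions $u_i\colon\supp\mu_i\to\R\cup\{+\infty\}$ such that $u_0(x)+u_1(y)\ge l(x,y)^q/q$ on $\supp\mu_0\times\supp\mu_1$, and the set where equality holds contains $\supp\pi$ and lies in $\{l>0\}$.
\end{definition}

If $\supp\mu_0\times\supp\mu_1\subset\{l>0\}$, the pair is $q$-separated. This is Kantorovich duality for a continuous cost on a compact product \cite[Theorem 5.10]{Vi}.

\begin{lemma}[Existence of $q$-geodesics]\label{lm:lift}
Let $(\mu_0,\mu_1)$ be $q$-separated with coupling $\pi$. Then $\pi$ is $\ell_q$-optimal, and $\pi=(\ev_0,\ev_1)_\sharp\eta$ for a probability measure $\eta$ concentrated on a monotone Borel subset of $\Geo$. The measures $\mu_t:=(\ev_t)_\sharp\eta$ form a $q$-geodesic.
\end{lemma}

\begin{proof}
The $u_i$ are bounded below and their sum is bounded on $\supp\pi$, so $u_i\in L^1(\mu_i)$. Integrating $u_0(x)+u_1(y)\ge l(x,y)^q/q$ against any competitor shows that $\pi$ is optimal, with $\ell:=\ell_q(\mu_0,\mu_1)\in(0,+\infty)$. Summing the same inequality along a cycle gives \eqref{eq:mono} for geodesics with endpoints in $\supp\pi$.

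A continuous surjection between compact metric spaces has a Borel right inverse \cite[Theorem 6.9.7]{Bo}. By $\sigma$-compactness and \ref{C1}, so does $(\ev_0,\ev_1)\colon\Geo\to\{l>0\}$. Let $\eta$ be the image of $\pi$ under this inverse. The coupling $(\ev_s,\ev_t)_\sharp\eta$ shows $\ell_q(\mu_s,\mu_t)\ge(t-s)\ell$ for $s\le t$. The reverse triangle inequality for $\mu_0,\mu_s,\mu_t,\mu_1$ forces equality.
\end{proof}

For compact $A_0,A_1\subset M$, let $Z_t(A_0,A_1)$ be the set of all $z$ such that $l(x,z)=t\,l(x,y)$ and $l(z,y)=(1-t)\,l(x,y)$ for some $(x,y)\in A_0\times A_1$ with $l(x,y)\ge0$. It is compact by \ref{C1} and \ref{C2}.

\begin{lemma}[Supports of interpolants]\label{lm:support}
Every $q$-geodesic with $\mu_0,\mu_1\in\Pc(M)$ satisfies $\supp\mu_t\subset Z_t(\supp\mu_0,\supp\mu_1)$ for $t\in(0,1)$.
\end{lemma}

\begin{proof}
Since $\ell_q(\mu_0,\mu_t)$ and $\ell_q(\mu_t,\mu_1)$ are positive, $\mu_t$ has compact support by \ref{C2}. Both pairs thus have optimal couplings, $l$ being upper semi-continuous. Glue these to a measure $\omega$ on $M^3$. For $\omega$-a.e.\ $(x,z,y)$,
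\[
l(x,y)^q\ge\big(l(x,z)+l(z,y)\big)^q\ge t\Big(\frac{l(x,z)}{t}\Big)^q+(1-t)\Big(\frac{l(z,y)}{1-t}\Big)^q.
\]
The right-hand side has integral $\ell_q(\mu_0,\mu_1)^q$, and the integral of the left-hand side is no larger. So equality holds $\omega$-a.e., and strict concavity gives $l(x,z)/t=l(z,y)/(1-t)=l(x,y)$.
\end{proof}

\section{From Ricci curvature bounds to the curvature-dimension condition}\label{sc:direct}

From now on, $K\in\R$ and $N\in(-\infty,0]\cup[n,+\infty]$.

\subsection{Weighted Ricci curvature and Jacobians}

Along a timelike geodesic $\gamma$, define $\psi=\psi_\gamma$ by requiring the coordinate density of $\meas$ at $\gamma(s)$ to be $\e^{-\psi(s)}\sqrt{-\det g_{\dot\gamma(s)}}$. The $\meas$-volume of a parallel frame is then a constant multiple of $\e^{-\psi}$. For $v=\dot\gamma(0)$, the \emph{weighted Ricci curvature} is
\[
\Ric_N(v):=\Ric(v)+\psi''(0)-\frac{\psi'(0)^2}{N-n}.
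\]
The fraction is $0$ for $N=+\infty$. For $N=n$, it is $0$ if $\psi'(0)=0$ and $+\infty$ otherwise. By $\Ric_N\ge K$ we mean that $\Ric_N(v)\ge KF(v)^2$ for all $v\in\Omega$.

To treat all $N$ together, we use power means and distortion coefficients in the manner of \cite{CMS,Vi}. For $t\in(0,1)$ and real $m\ne0$, put
\[
\MM^t_m(a_0,a_1):=\big((1-t)\,a_0^{1/m}+t\,a_1^{1/m}\big)^m,
\]
and let $\MM^t_\infty(a_0,a_1):=a_0^{1-t}a_1^t$ and $\MM^t_0:=\min$. These means are non-decreasing in each argument and $1$-homogeneous. For positive arguments,
\begin{equation}\label{eq:Holder}
\MM^t_1(a_0,a_1)\,\MM^t_{N-1}(b_0,b_1)\ge\MM^t_N(a_0b_0,a_1b_1).
\end{equation}
Indeed, this is H\"older's inequality for the product $a\cdot b$ if $n\le N<+\infty$, and for the product $b^{-1}=a\cdot(ab)^{-1}$ if $N\le0$. For $N=+\infty$ it is the inequality of arithmetic and geometric means.

Let $\sn_\kappa$ solve $\sn_\kappa''+\kappa\sn_\kappa=0$ with $\sn_\kappa(0)=0$ and $\sn_\kappa'(0)=1$. For $r>0$, set
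\[
\beta^{(t)}_{K,N}(r):=\bigg(\frac{\sn_{K/(N-1)}(tr)}{t\,\sn_{K/(N-1)}(r)}\bigg)^{N-1},\qquad
\beta^{(t)}_{K,\infty}(r):=\e^{K(1-t^2)r^2/6}.
\]
As usual, the quotient is read as $+\infty$ if $Kr^2/(N-1)\ge\pi^2$. For $N\neq0,+\infty$, the coefficients of \cite{St,BO} are $\tau^{(t)}_{K,N}:=t\,(\beta^{(t)}_{K,N})^{1/N}$. For $N=+\infty$, note that
\begin{equation}\label{eq:betainf}
(1-t)\log\beta^{(1-t)}_{K,\infty}(r)+t\log\beta^{(t)}_{K,\infty}(r)=\frac K2\,t(1-t)\,r^2.
\end{equation}

\begin{lemma}[Jacobian estimate]\label{lm:Jac}
Assume $\Ric_N\ge K$. Let $\gamma\in\Geo$ have length $r$, and let $J$ be a matrix solution of $J''+RJ=0$ in an adapted frame. Suppose that $\det J>0$ on $[0,1]$ and that $U:=J'J^{-1}$ is symmetric at some time. Then $j:=\e^{-\psi}\det J$ satisfies, for $t\in(0,1)$,
\[
j(t)\ge\MM^t_N\big(\beta^{(1-t)}_{K,N}(r)\,j(0),\ \beta^{(t)}_{K,N}(r)\,j(1)\big).
\]
\end{lemma}

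\begin{proof}
Since $R$ is symmetric, $J^{\mathsf T}J'-(J')^{\mathsf T}J$ is constant, and so $U$ is symmetric at all times. Put $\theta:=\trace U-U_{11}$. The Riccati equation $U'+U^2+R=0$, the identity $R_{11}=0$, and the Cauchy--Schwarz inequality give
\[
U_{11}'\le-U_{11}^2,\qquad\theta'\le-\frac{\theta^2}{n-1}-\Ric(\dot\gamma).
\]
Write $j=ab$ with $a(s):=\exp\int_0^sU_{11}$. The first inequality says that $a$ is concave, so $a(t)\ge\MM_1^t(a(0),a(1))$. By \eqref{eq:Holder}, it suffices to prove
\begin{equation}\label{eq:b}
b(t)\ge\MM^t_{N-1}\big(\beta^{(1-t)}_{K,N}(r)\,b(0),\ \beta^{(t)}_{K,N}(r)\,b(1)\big).
\end{equation}
The function $y:=\log b$ has $y'=\theta-\psi'$, and therefore
\begin{equation}\label{eq:y}
y''\le-Kr^2-\frac{\theta^2}{n-1}-\frac{(\psi')^2}{N-n}\le-Kr^2-\frac{(y')^2}{N-1}.
\end{equation}
The last step is clear for $N=+\infty$, and for $N=n$, where $\psi'\equiv0$. Otherwise its two sides differ by
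\[
\frac{((N-n)\theta+(n-1)\psi')^2}{(n-1)(N-n)(N-1)}\ge0.
\]

If $N=+\infty$, then \eqref{eq:y} and \eqref{eq:betainf} yield \eqref{eq:b}. For finite $N$, put $f:=b^{1/(N-1)}$ and $\kappa:=Kr^2/(N-1)$. Then \eqref{eq:y} reads $(N-1)(f''+\kappa f)\le0$. If $\kappa<\pi^2$, we have
\[
f(t)-\frac{\sn_\kappa(1-t)f(0)+\sn_\kappa(t)f(1)}{\sn_\kappa(1)}=-\int_0^1H(s)\,(f''+\kappa f)(s)\,\d s
\]
with the Green function $H(s):=\sn_\kappa(\min\{s,t\})\,\sn_\kappa(1-\max\{s,t\})/\sn_\kappa(1)\ge0$. The left-hand side is thus nonnegative for $N\ge n$ and nonpositive for $N\le 0$, which is \eqref{eq:b} in both cases. If $\kappa\ge\pi^2$ and $N\le0$, the coefficients vanish and the lemma is trivial. The case $\kappa\ge\pi^2$ and $N\ge n$ cannot occur, because
\[
\int_0^1(f''+\pi^2f)(s)\sin(\pi s)\,\d s=\pi\big(f(0)+f(1)\big)>0.\qedhere
\]
\end{proof}

\subsection{Densities of intermediate measures}

\begin{proposition}[Density estimate]\label{pr:density}
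Assume $\Ric_N\ge K$. Let $\eta$ be a probability measure concentrated on a monotone Borel subset of $\Geo$, and put $\mu_s:=(\ev_s)_\sharp\eta$. Suppose that $\mu_0=\rho_0\meas$ and $\mu_1=\rho_1\meas$. Then, for each $t\in(0,1)$, the measure $\mu_t$ has a density $\rho_t$, and $\eta$-a.e.\ $\gamma$ satisfies
\begin{equation}\label{eq:density}
\frac1{\rho_t(\gamma(t))}\ge\MM^t_N\bigg(\frac{\beta^{(1-t)}_{K,N}(r)}{\rho_0(\gamma(0))},\ \frac{\beta^{(t)}_{K,N}(r)}{\rho_1(\gamma(1))}\bigg),\qquad r:=l\big(\gamma(0),\gamma(1)\big).
\end{equation}
\end{proposition}

\begin{proof}
Proposition~\ref{pr:Lip}, applied to two-element subsets, shows that $\ev_t$ is injective on the given monotone set. By inner regularity, $\eta$ is concentrated on countably many compact subsets of that set. Let $\Gamma$ be one of them, with $Z=\ev_t(\Gamma)$ and $T_s$ as in \eqref{eq:VT}. Let $j_s$ be the absolute Jacobian of $T_s$ with respect to $\meas$.

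Take a compact set $A\subset Z$ and $i\in\{0,1\}$. By injectivity, $\eta$-a.e.\ $\gamma$ with $\gamma(t)\in A$ belongs to $\Gamma$, and so has $\gamma(i)\in T_i(A)$. The area formula for Lipschitz maps \cite[\S3.3]{EG}, with multiplicities discarded, gives
\[
\mu_t[A]\le\mu_i[T_i(A)]\le\int_A(\rho_i\circ T_i)\,j_i\,\d\meas.
\]
Since countably many such sets $Z$ carry $\mu_t$, this measure has a density $\rho_t$, and
\begin{equation}\label{eq:area}
0<\rho_t(z)\le\rho_i(T_i(z))\,j_i(z)\qquad(i=0,1)
\end{equation}
for $\mu_t$-a.e.\ $z\in Z$. It also follows that $\mu_t$-a.e.\ $z\in Z$ is regular.

Fix a regular point $z=\gamma(t)$ satisfying \eqref{eq:area}, and let $J$ be as in Proposition~\ref{pr:sym}. Then $j_s(z)=\e^{\psi(t)-\psi(s)}\det J(s)$ on $[0,1]$, and \eqref{eq:area} shows that $\det J$ is positive at the endpoints too. Lemma~\ref{lm:Jac} yields
\[
1\ge\MM^t_N\big(\beta^{(1-t)}_{K,N}(r)\,j_0(z),\ \beta^{(t)}_{K,N}(r)\,j_1(z)\big).
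\]
Insert $j_i(z)\ge\rho_t(z)/\rho_i(\gamma(i))$ and divide by $\rho_t(z)$.
\end{proof}

\subsection{Timelike curvature-dimension condition}

Let $\mu=\rho\,\meas+\mu_\perp$ be the Lebesgue decomposition of $\mu\in\Pc(M)$. For $n\le N<+\infty$, its entropy is $S^N(\mu):=-\int\rho^{1-1/N}\,\d\meas$. For the other values of $N$, the entropy is $+\infty$ if $\mu_\perp\ne0$, and otherwise
\[
S^\infty(\mu):=\int\rho\log\rho\,\d\meas,\quad
S^N(\mu):=\int\rho^{1-1/N}\,\d\meas\ \ (N<0),\quad
S^0(\mu):=\|\rho\|_{L^\infty(\meas)}.
\]
The next definition is \cite[Definition 5.7]{BO}, with the trivial times $t=0,1$ left out. By Lemma~\ref{lm:support}, all measures in it have compact support.

\begin{definition}[Timelike curvature-dimension condition]\label{df:TCD}
The space $(M,L,\meas)$ satisfies $\TCD_q(K,N)$ if each $q$-separated pair $\mu_0=\rho_0\meas$, $\mu_1=\rho_1\meas$ admits a connecting $q$-geodesic $(\mu_t)$ and an $\ell_q$-optimal coupling $\pi$ for which the following holds for all $t\in(0,1)$. We abbreviate $l=l(x,y)$, $\rho_0=\rho_0(x)$, and $\rho_1=\rho_1(y)$.
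\begin{enumerate}[label=(\arabic*)]
\item If $N=+\infty$, then
\[
S^\infty(\mu_t)\le(1-t)S^\infty(\mu_0)+tS^\infty(\mu_1)-\frac K2\,t(1-t)\int l^2\,\d\pi.
\]
\item If $n\le N<+\infty$, then for all $N'\in[N,+\infty)$,
\[
S^{N'}(\mu_t)\le-\int\Big(\tau^{(1-t)}_{K,N'}(l)\,\rho_0^{-1/N'}+\tau^{(t)}_{K,N'}(l)\,\rho_1^{-1/N'}\Big)\d\pi.
\]
\item If $N<0$, then for all $N'\in[N,0)$,
\[
S^{N'}(\mu_t)\le\int\Big(\tau^{(1-t)}_{K,N'}(l)\,\rho_0^{-1/N'}+\tau^{(t)}_{K,N'}(l)\,\rho_1^{-1/N'}\Big)\d\pi.
\]
\item If $N=0$, then
\[
S^0(\mu_t)\le\Big\|\max\Big\{\rho_0/\beta^{(1-t)}_{K,0}(l),\ \rho_1/\beta^{(t)}_{K,0}(l)\Big\}\Big\|_{L^\infty(\pi)}.
\]
\end{enumerate}
\end{definition}

In these four cases, let $\Phi_N(m)$ denote $-\log m$, $-m^{1/N}$, $m^{1/N}$, and $1/m$, respectively. This is a strictly decreasing function. For $\mu=\rho\,\meas$, the entropy $S^N(\mu)$ is the $\mu$-integral of $\Phi_N(1/\rho)$ if $N\neq0$, and its $\mu$-essential supremum if $N=0$.

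\begin{theorem}[From $\Ric_N\ge K$ to $\TCD_q(K,N)$]\label{th:direct}
Let $(M,L,\meas)$ be a globally hyperbolic weighted Finsler spacetime, $K\in\R$, and $N\in(-\infty,0]\cup[n,+\infty]$. If $\Ric_N\ge K$, then $\TCD_q(K,N)$ holds for every $q\in(0,1)$.
\end{theorem}

\begin{proof}
Given a pair as in Definition~\ref{df:TCD}, take $\pi$, $\eta$, and $(\mu_t)$ from Lemma~\ref{lm:lift}. Apply $\Phi_N$ to \eqref{eq:density}. Then integrate against $\eta$, or take the essential supremum if $N=0$. This is the required inequality, with $N'=N$ in (2) and (3). In case (1) we use \eqref{eq:betainf}, and the integrals are well defined because compact support makes the negative part of $\log\rho_s$ integrable against $\mu_s$. Finally, $\Ric_{N'}\ge\Ric_N$ for the other values of $N'$ in (2) and (3), so the same $\eta$ serves for them as well.
\end{proof}

\subsection{Timelike Brunn--Minkowski inequality}

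We record the usual consequence of Jensen's inequality (cf.\ \cite{St,CM,BO}), on which our proof of the converse rests.

\begin{proposition}[Brunn--Minkowski inequality]\label{pr:BM}
Assume $\TCD_q(K,N)$. Let $A_0,A_1$ be compact sets of positive measure with $A_0\times A_1\subset\{l>0\}$, and let $t\in(0,1)$. Denote by $b_0$ and $b_1$ the infima of $\beta^{(1-t)}_{K,N}(l)$ and $\beta^{(t)}_{K,N}(l)$ over $A_0\times A_1$. Then
\begin{equation}\label{eq:BM}
\meas[Z_t(A_0,A_1)]\ge\MM^t_N\big(b_0\,\meas[A_0],\ b_1\,\meas[A_1]\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $m$ be the right-hand side of \eqref{eq:BM}. The uniform distributions on $A_0$ and $A_1$ are $q$-separated, so Definition~\ref{df:TCD} provides a $q$-geodesic between them with $S^N(\mu_t)\le\Phi_N(m)$. By Lemma~\ref{lm:support} and Jensen's inequality (a trivial bound if $N=0$), we have $S^N(\mu_t)\ge\Phi_N(\meas[Z_t(A_0,A_1)])$. Since $\Phi_N$ is strictly decreasing, \eqref{eq:BM} follows.
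\end{proof}

\section{From the curvature-dimension condition to Ricci curvature bounds}\label{sc:converse}

As in \cite{MPR,Fa}, we recover the curvature bound from \eqref{eq:BM} alone. Our test sets are ellipsoids which the linearized midpoint map turns into balls.

\begin{theorem}[From $\TCD_q(K,N)$ to $\Ric_N\ge K$]\label{th:converse}
Let $(M,L,\meas)$ be a globally hyperbolic weighted Finsler spacetime, $K\in\R$, and $N\in(-\infty,0]\cup[n,+\infty]$. If $\TCD_q(K,N)$ holds for some $q\in(0,1)$, then $\Ric_N\ge K$.
\end{theorem}

\begin{proof}
By homogeneity, it suffices to consider $v\in\Omega$ with $F(v)=1$. Write $\gamma_w$ for the geodesic with $\dot\gamma_w(0)=w$. Fix an adapted frame along $\gamma:=\gamma_v$, a neighborhood $W$ of $\gamma(0)$ as in \ref{C3}, and $\lambda\in\R$. Below, $r>0$ is small.

\begin{step}
We first linearize the midpoint map. By Taylor's formula, the Jacobi fields along $\gamma$ satisfy
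\[
Y(\pm r)=\Big(I-\frac{r^2}2R(0)+O(r^3)\Big)Y(0)\pm\Big(I-\frac{r^2}6R(0)+O(r^3)\Big)rY'(0).
\]
Hence $(Y(0),rY'(0))\mapsto(Y(-r),Y(r))$ has an inverse which stays bounded as $r\downarrow0$. Adding the two equations, we get
\begin{equation}\label{eq:P}
Y(0)=\tfrac12\big(P_-Y(-r)+P_+Y(r)\big),\qquad P_\pm=I+\frac{r^2}2R(0)+O(r^3).
\end{equation}
By the inverse function theorem, $w\mapsto(\gamma_w(-r),\gamma_w(r))$ is a local diffeomorphism at $v\in TM$. So each pair $(x_-,x_+)$ near $(\gamma(-r),\gamma(r))$ is joined by a timelike geodesic in $W$ which depends smoothly on the pair. Any point of $Z_{1/2}(\{x_-\},\{x_+\})$ lies halfway along a maximizing curve from $x_-$ to $x_+$, by \ref{C1} and concatenation. By \ref{C3}, it is the midpoint $z(x_-,x_+)$ of that geodesic. Also, $l(\gamma(-r),\gamma(r))=2r$ by \ref{C3}.

Choose charts centered at $\gamma(-r)$, $\gamma(0)$, and $\gamma(r)$ whose coordinate frames at the centers agree with the adapted frame. Then \eqref{eq:P} says that
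\[
z(x_-,x_+)=\tfrac12(P_-x_-+P_+x_+)+O\big(|x_-|^2+|x_+|^2\big).
\]
\end{step}

\begin{step}
Let $B\subset\R^n$ be the closed unit ball, and put $A_\pm:=\varepsilon(1\pm\lambda r)P_\pm^{-1}B$ in the charts at $\gamma(\pm r)$. For fixed $r$ and $\varepsilon\downarrow0$, Step 1 gives $A_-\times A_+\subset\{l>0\}$ and
\[
Z_{1/2}(A_-,A_+)\subset\big(\varepsilon+O(\varepsilon^2)\big)B.
\]
The densities of $\meas$ at the three centers are $\e^{-\psi(-r)}$, $\e^{-\psi(0)}$, and $\e^{-\psi(r)}$, up to a common factor. Dividing \eqref{eq:BM} by $\meas[\varepsilon B]$ and letting $\varepsilon\downarrow0$, we obtain
\begin{equation}\label{eq:limit}
0\ge\log\beta^{(1/2)}_{K,N}(2r)+\log\MM^{1/2}_N(\e^{y_-},\e^{y_+}),
\end{equation}
where
\begin{align*}
y_\pm&:=\psi(0)-\psi(\pm r)+n\log(1\pm\lambda r)-\log\det P_\pm\\
&\phantom{:}=\pm\big(n\lambda-\psi'(0)\big)r-\big(n\lambda^2+\Ric_\infty(v)\big)\frac{r^2}2+O(r^3).
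\end{align*}
\end{step}

\begin{step}
Now let $r\downarrow0$. For every $N$, the first term in \eqref{eq:limit} is $Kr^2/2+O(r^4)$. Writing $y_\pm=c\pm d$, the second term equals $c$ if $N=+\infty$, equals $c-|d|$ if $N=0$, and otherwise equals
\[
c+N\log\cosh(d/N)=c+\frac{d^2}{2N}+O(d^4).
\]

If $N=+\infty$, the choice $\lambda=0$ gives $\Ric_\infty(v)\ge K$. If $N$ is finite and $N\neq n$, choose $\lambda=\psi'(0)/(n-N)$. Then $d=N\lambda r+O(r^3)$, so the second term is $c+N\lambda^2r^2/2+O(r^3)$, also when $N=0$. The terms of order $r^2$ in \eqref{eq:limit} yield
\[
K\le\Ric_\infty(v)-(N-n)\lambda^2=\Ric_N(v).
\]
If $N=n$, they yield $K\le\Ric_\infty(v)+2\lambda\psi'(0)-\psi'(0)^2/n$ for every $\lambda\in\R$. This forces $\psi'(0)=0$, and then $\Ric_n(v)=\Ric_\infty(v)\ge K$.\qedhere
\end{step}
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BB} P.~Bernard and B.~Buffoni, Optimal mass transportation and Mather theory. J. Eur. Math. Soc. \textbf{9} (2007), 85--121.

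\bibitem{Bo} V.~I.~Bogachev, Measure theory, Vol.~II. Springer, 2007.

\bibitem{Br} M.~Braun, R\'enyi's entropy on Lorentzian spaces. Timelike curvature-dimension conditions. J. Math. Pures Appl. \textbf{177} (2023), 46--128.

\bibitem{BO} M.~Braun and S.~Ohta, Optimal transport and timelike lower Ricci curvature bounds on Finsler spacetimes. arXiv:2305.04389 (2023).

\bibitem{CM} F.~Cavalletti and A.~Mondino, Optimal transport in Lorentzian synthetic spaces, synthetic timelike Ricci curvature lower bounds and applications. Camb. J. Math. \textbf{12} (2024), 417--534.

\bibitem{CMS} D.~Cordero-Erausquin, R.~J.~McCann, and M.~Schmuckenschl\"ager, A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb. Invent. Math. \textbf{146} (2001), 219--257.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, Measure theory and fine properties of functions. CRC Press, 1992.

\bibitem{Fa} O.~Farooqui, Equivalence between the timelike Brunn--Minkowski inequality and timelike Bakry--\'Emery--Ricci lower bound on weighted globally hyperbolic spacetimes. arXiv:2504.06186 (2025).

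\bibitem{KMOZ} C.~Ketterer, A.~Metsch, A.~Ohanyan, and M.~Zanardini, Characterization of timelike curvature bounds via optimal transport. arXiv:2612.06249 (2026).

\bibitem{LMO} Y.~Lu, E.~Minguzzi, and S.~Ohta, Geometry of weighted Lorentz--Finsler manifolds I: singularity theorems. J. Lond. Math. Soc. \textbf{104} (2021), 362--393.

\bibitem{MPR} M.~Magnabosco, L.~Portinale, and T.~Rossi, The Brunn--Minkowski inequality implies the CD condition in weighted Riemannian manifolds. arXiv:2209.13424 (2022).

\bibitem{Ma} J.~N.~Mather, Action minimizing invariant measures for positive definite Lagrangian systems. Math. Z. \textbf{207} (1991), 169--207.

\bibitem{Mc} R.~J.~McCann, Displacement convexity of Boltzmann's entropy characterizes the strong energy condition from general relativity. Camb. J. Math. \textbf{8} (2020), 609--681.

\bibitem{MPW} R.~J.~McCann, B.~Pass, and M.~Warren, Rectifiability of optimal transportation plans. Canad. J. Math. \textbf{64} (2012), 924--934.

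\bibitem{Me} A.~Metsch, $C^{1,1}_{loc}$ optimal pairs in the dual optimal transport problem for a Lorentzian cost along displacement interpolations. arXiv:2504.11556 (2025).

\bibitem{Mspray} E.~Minguzzi, Convex neighborhoods for Lipschitz connections and sprays. Monatsh. Math. \textbf{177} (2015), 569--625.

\bibitem{Mcone} E.~Minguzzi, Light cones in Finsler spacetime. Comm. Math. Phys. \textbf{334} (2015), 1529--1551.

\bibitem{Mray} E.~Minguzzi, Raychaudhuri equation and singularity theorems in Finsler spacetimes. Classical Quantum Gravity \textbf{32} (2015), 185008.

\bibitem{MS} A.~Mondino and S.~Suhr, An optimal transport formulation of the Einstein equations of general relativity. J. Eur. Math. Soc. \textbf{25} (2023), 933--994.

\bibitem{Oneg} S.~Ohta, $(K,N)$-convexity and the curvature-dimension condition for negative $N$. J. Geom. Anal. \textbf{26} (2016), 2067--2096.

\bibitem{Oneedle} S.~Ohta, Needle decompositions and isoperimetric inequalities in Finsler geometry. J. Math. Soc. Japan \textbf{70} (2018), 651--693.

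\bibitem{St} K.-T.~Sturm, On the geometry of metric measure spaces. II. Acta Math. \textbf{196} (2006), 133--177.

\bibitem{Vi} C.~Villani, Optimal transport, old and new. Springer, 2009.

\end{thebibliography}

\end{document}
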